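\documentclass[10pt, conference, onecolumn, compsocconf]{IEEEtran}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Online Ramsey Theory for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online Ramsey game, Builder reveals a graph one edge at a time, and Painter colors each edge red or blue as soon as it appears. Builder tries to force a monochromatic copy of a target graph while keeping the revealed graph, called the \emph{host}, in a prescribed class. Grytczuk, Ha{\l}uszczak, and Kierstead (Electron.\ J.\ Combin.\ 2004) asked for which graph parameters a bound on the target allows Builder to win with a bounded host. The answer is positive for chromatic number and for degeneracy, and has remained open for genus.

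We show that the answer for genus is negative, and that allowing Builder any proper minor-closed class does not change it. We prove two results.
\begin{itemize}
\item For {\bf minor-free hosts}, we show that for every $t$ there is a planar graph of maximum degree 18 that Painter can avoid on $K_t$-minor-free graphs. Painter's strategy fixes the colors of edges before they are drawn, and its analysis uses the flat wall theorem.
\item For {\bf planar hosts}, we show that Builder can force every sufficiently long even subdivision of every planar graph. Thus Painter cannot keep the treewidth of both color classes bounded, although this is possible offline.
\end{itemize}
\end{abstract}

\section{Introduction}

Splitting the edges of a graph into a few simple pieces is a basic step in many algorithms for planar and minor-free graphs. For example, DeVos \emph{et al.}~\cite{DeVos} showed that every $K_t$-minor-free graph is the union of two graphs whose treewidth is bounded in terms of $t$. In particular, its edges can be colored with two colors so that no large grid is monochromatic. Such colorings are computed from the whole graph, and it is natural to ask what can still be avoided when the edges arrive \emph{online}.

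Online Ramsey theory studies this question as a game. Grytczuk, Ha{\l}uszczak, and Kierstead~\cite{GHK} introduced the version in which the host must stay in a given class. They asked whether, for a given graph parameter, there is a function $f$ such that Builder can force every target with parameter $k$ on hosts with parameter at most $f(k)$. The parameters in question include chromatic number, degeneracy, treewidth, thickness, and genus (see~\cite[Section~4]{CFS} and~\cite{CLS}). Such a function exists for chromatic number~\cite{GHK,KK} and for degeneracy~\cite{CFS,CLS}. It therefore also exists for thickness, which is within a constant factor of degeneracy. In this paper we settle the question for genus.

Formally, the game is played on an infinite set of vertices. In round $\tau=1,2,\ldots$, Builder draws a new edge $e_\tau$ and Painter colors it red or blue. We write $G_\tau$ for the graph with edges $e_1,\ldots,e_\tau$.

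\begin{definition}
A graph $H$ is \emph{unavoidable} on a class $\mathcal G$ if Builder can force a monochromatic copy of $H$ while keeping every $G_\tau$ in $\mathcal G$. It is \emph{avoidable} on $\mathcal G$ if Painter can prevent this forever.
\end{definition}

\noindent\textbf{Minor-free hosts.}
Our main result is a strategy for Painter that works against every proper minor-closed class.

\begin{theorem}\label{thm:main}
For every $t$, there is a planar graph $H_t$ of maximum degree $18$ that is avoidable on $K_t$-minor-free graphs.
\end{theorem}

The strategy is deterministic, and it clearly remains available when Painter has more than two colors. Since graphs of bounded genus exclude a fixed clique minor, we obtain the following answer.

\begin{corollary}
For every $g$, some planar graph is avoidable on graphs of genus at most $g$. Hence no function $f$ as above exists for genus.
\end{corollary}

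The same conclusion holds for the Hadwiger number, and for any other minor-monotone parameter that is bounded on planar graphs but unbounded on all graphs. The case $t=5$ shows that not every planar graph is unavoidable on planar graphs, a question also raised in~\cite{GHK}.

\medskip\noindent\textbf{Planar hosts.}
The offline analogue of Theorem~\ref{thm:main} follows from the partition of~\cite{DeVos}. Our second result shows that no such partition can be maintained online, even in the plane. Let $H^{(\ell)}$ be the graph obtained from $H$ by replacing every edge with a path of length $\ell$.

\begin{theorem}\label{thm:builder}
Let $H$ be a connected planar graph with at least one edge, and let $\ell\ge 46|E(H)|^2$ be even. Then $H^{(\ell)}$ is unavoidable on planar graphs.
\end{theorem}

Thus the graphs that are unavoidable on planar hosts contain every planar graph as a minor, and have unbounded treewidth. To our knowledge, all previous examples had treewidth at most two.

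\subsection{Our Techniques}

We begin with Painter's strategy. If Painter waits until a copy of the target is almost complete, Builder may produce an edge that completes both a red copy and a blue copy. Painter therefore acts earlier. He looks for copies of a fixed planar graph, the \emph{cell}, whose edges are either drawn or represented by two disjoint paths. He keeps a tentative color for every pair of vertices. When such a cell is monochromatic, he switches the color of an undrawn edge, provided that this makes no other such cell monochromatic.

Suppose that $uv$ is the last edge of a cell to become represented. If a second cell obstructs the switch at $uv$, then the two cells share only this edge. We show that the second cell then supplies three disjoint paths from $u$ to $v$. Two of them existed one round earlier, so $uv$ was not last after all.

The main difficulty is that the flat wall theorem describes the host only after a bounded set of \emph{apex} vertices is deleted, and Painter does not know this set. He must consider many candidate sets, and the two cells above may use different ones. We deal with this in two steps. First, Painter only considers candidate sets whose vertices have many disjoint connections. Such a set can interfere with a flat region in just one triangle. Second, we chain cells into long \emph{tubes}. A descent argument finds a stretch of tube in which every part touches the same apices. This confines those apices to a small part of the obstructing cell.

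For Builder's strategy, we grow two red trees that can be interleaved in the plane so that the target fits between them. Painter must either color this copy blue or close a red path between the two roots. Painter has some choice over the length of that path, and we compensate for it with a chain of red cycles that offers a range of lengths.

\subsection{Related Work}

\noindent\textbf{Restricted hosts.}
Grytczuk \emph{et al.}~\cite{GHK} proved that every forest is unavoidable on forests and that the triangle is avoidable on outerplanar graphs. Choi \emph{et al.}~\cite{CCJO} extended the latter result to $K_4$-minor-free graphs. These are the closest earlier strategies for Painter that we know. It was conjectured in~\cite{GHK} that exactly the outerplanar graphs are unavoidable on planar graphs. Pet\v{r}\'{\i}\v{c}kov\'a~\cite{Pet} proved that all outerplanar graphs are unavoidable, and disproved the converse using theta graphs. Our proof of Theorem~\ref{thm:builder} uses a device from these two papers: Builder repeats a position many times and then draws the target across the copies.

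Chen, Lin, and Song~\cite{CLS} recently sharpened the bound of Conlon, Fox, and Sudakov~\cite{CFS} by showing that every $d$-degenerate graph is unavoidable on $d$-degenerate graphs. We do not address the corresponding questions for treewidth and for maximum degree~\cite{BGKMSW,CLS}.

\medskip\noindent\textbf{Other variants.}
Axenovich \emph{et al.}~\cite{ASTU} studied planar hosts in the offline setting. A separate line of work leaves the host unrestricted and counts the rounds that Builder needs; see, e.g.,~\cite{Conlon}.

\section{Minor-Free Hosts}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:tubes} defines cells and tubes, and Section~\ref{sec:overlap} proves the key lemma about overlapping cells. Section~\ref{sec:target} constructs $H_t$, and Section~\ref{sec:painter} gives Painter's strategy.

\subsection{Cells and Tubes}\label{sec:tubes}

A \emph{cell} consists of a core and two rims. The \emph{core} has vertex set $\{1,\ldots,7\}\times\mathbb Z_{49}$, and $(i,j)$ is joined to $(i,j+1)$, $(i+1,j)$, and $(i+1,j+1)$ whenever these exist. Fixing $i$ gives a \emph{ring}, and fixing $j$ gives a \emph{column}. The two \emph{rims} are cycles $p_0\cdots p_6$ and $q_0\cdots q_6$. For $7s\le j\le 7s+7$, we join $p_s$ to $(1,j)$ and $q_s$ to $(7,j)$. A cell has $357$ vertices.

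A \emph{tube} is a sequence of cells in which the second rim of each cell is identified with the first rim of the next. Its \emph{length} is the number of cells, and a \emph{subtube} is a union of consecutive cells. An edge is \emph{main} if it has an end in a core. We write $R^-$ for the spanning subgraph of a tube $R$ formed by its main edges.

A tube is a triangulated cylinder in which every triangle is a face. It contains no $K_4$, and every clique lies in a triangle. Every main edge belongs to exactly one cell. A core vertex has degree five or six, and its neighbors induce a cycle in its cell, called its \emph{link}.

\begin{lemma}\label{lem:conn}
Let $R$ be a tube, and let $X\subseteq V(R)$. Suppose that $|X|\le5$, or that $|X|=6$ and $X$ contains a triangle. Then $R^--X$ has a component that meets every cell and contains all but at most one of the vertices of $R-X$. If there is an exceptional vertex, it is a core vertex of degree five whose link lies in $X$. In particular, $R^-$ is $5$-connected.

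Moreover, if $P$ is a cell and $Z$ is a set of its rim vertices, then $P^--Z$ is $4$-connected.
\end{lemma}

\begin{proof}
Every core has a ring that avoids $X$, and every rim has a vertex outside $X$. A rim vertex is adjacent to eight columns of each neighboring core, and one of them avoids $X$. Hence one component of $R^--X$ contains a ring of every cell and all rim vertices outside $X$.

Let $w\notin X$ be a vertex outside this component. Add a new vertex adjacent to each of the two end rims of $R$, obtaining a triangulation of the sphere. In it, $X$ separates $w$ from the new vertices. A minimal separator of two vertices in a triangulation is an induced cycle, so $X$ contains an induced cycle $C$ separating $w$ from a new vertex. Since triangles are faces, $C$ has length at least four. By our assumption on $X$, it has length at most five.

We claim that every induced cycle of length four or five is the link of a core vertex of degree five. Such a cycle cannot lie in a core, because it would lift to the triangular lattice, which has no induced cycles of these lengths. It also cannot avoid all cores. So it contains a subpath whose ends, possibly equal, are rim vertices, and whose at most four inner vertices lie in one core. Each core edge changes the ring and the column by at most one. Thus the two ends lie on the same rim, by symmetry the first, and are equal or consecutive.

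If the ends are $p_s$ and $p_{s+1}$, the subpath has at most three inner vertices and avoids their common neighbor $(1,7s+7)$. But every core path on at most three vertices from a neighbor of $p_s$ to a neighbor of $p_{s+1}$ contains that vertex. So both ends equal some $p_s$. The core part of the cycle then runs from $(1,j)$ to $(1,j')$ with $j'\ge j+2$, and its inner vertices are not adjacent to $p_s$. The only possibility is $(1,j),(2,j+1),(2,j+2),(1,j+2)$, which gives the link of $(1,j+1)$. This proves the claim.

It follows that $C$ is the link of $w$. Two exceptional vertices would be nonadjacent and would share at least four neighbors. Two of these neighbors would be nonadjacent, giving an induced $4$-cycle, which we have excluded.

For the last statement, any two consecutive rings induce the square of a $98$-cycle, which is $4$-connected. Hence the core is $4$-connected, and each rim vertex has eight neighbors in it.
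\end{proof}

\subsection{Overlapping Cells}\label{sec:overlap}

Let $\Gamma$ be a graph and let $R$ be a tube with $V(R)\subseteq V(\Gamma)$. The edges of $R$ need not be edges of $\Gamma$. An \emph{$R$-path} is a path in $\Gamma$ with two distinct ends in $V(R)$ and no inner vertex in $V(R)$. A single edge is allowed.

\begin{definition}
The tube $R$ is \emph{clean} in $\Gamma$ if the ends of every $R$-path that starts at a core vertex are adjacent in $R$. An edge $xy$ of $R$ is \emph{strong} if $xy\in E(\Gamma)$ or there are two internally disjoint $R$-paths from $x$ to $y$. The tube is \emph{solid} in $\Gamma$ if it is clean and all its main edges are strong.
\end{definition}

A \emph{pocket} of $R$ is a component of $\Gamma-V(R)$ that has a neighbor in a core. Its \emph{attachments} are its neighbors in $V(R)$. If $R$ is clean, the attachments of a pocket form a clique of $R$, because two rim neighbors of a core vertex are adjacent. In particular, they lie in a triangle.

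For a subgraph $L$ of $R^-$, let $\widetilde L\subseteq\Gamma$ be the union of $V(L)$ and all $R$-paths whose ends are adjacent in $L$. The interior of each of these paths lies in a pocket. The next lemma says that $\widetilde L$ is as well connected as $L$.

\begin{lemma}\label{lem:lift}
Let $R$ be solid in $\Gamma$, and let $L$ be a subgraph of $R^-$.
\begin{enumerate}
\item[(i)] Let $X\subseteq V(\widetilde L)$, and let $U$ be a union of components of $\widetilde L-X$. Then at most $|X\setminus V(L)|$ edges of $L-X$ have exactly one end in $U$. There are no such edges if $|X\setminus V(L)|\le1$.
\item[(ii)] If $L$ has $k$ internally disjoint paths between two vertices, then so does $\widetilde L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge counted in (i) is strong and is not an edge of $\Gamma$. So at least two vertices of $X$ lie in pockets attached to both of its ends. A pocket has at most three attachments, so it is attached to both ends of at most two counted edges. Double counting gives (i).

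For (ii), suppose first that the two vertices are nonadjacent in $\widetilde L$, and let $X$ separate them. By (i), they can be separated in $L$ by deleting at most $|X|$ vertices and edges in total. Hence $|X|\ge k$, and Menger's theorem applies. If they are adjacent in $\widetilde L$, they are adjacent in $L$. Delete that edge from $L$ and apply the first case with $k-1$.
\end{proof}

We now prove the key lemma. In the application, $I$ will be part of a copy of the target, $P$ will be a cell that obstructs a switch, and $Z$ and $A$ will be their apex sets.

\begin{lemma}\label{lem:key}
Let $G$ be a graph, let $I$ be a tube that is solid in $G-Z$, and let $P$ be a cell that is solid in $G-A$. Assume the following.
\begin{enumerate}
\item[(a)] Some triangle $F$ of $I$ contains $A\cap V(I)$ and the attachments of every pocket of $I$ that meets $A$.
\item[(b)] Some connected vertex set $K_0$ of $G$ is disjoint from $V(P)\cup A$, contains all vertices of some cell of $I$, and contains a neighbor of every vertex of $Z$.
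\end{enumerate}
Let $uv$ be a main edge of a cell $Q$ of $I$, and suppose that it is the only common edge of $Q$ and $P$. Then $G-Z$ contains three internally disjoint $I$-paths from $u$ to $v$.
\end{lemma}

\begin{proof}
Paths and pockets of $I$ are taken in $G-Z$, and those of $P$ in $G-A$. Let $K$ be the component of $G-A-V(P)$ containing $K_0$, and let $Y$ be the set of its neighbors in $V(P)$. By (b), $Z\subseteq K\cup Y\cup A$. We use two observations repeatedly.
\begin{itemize}
\item[(O1)] If a main edge of $I$ has an end outside $F$, then the interiors of the $I$-paths between its ends avoid $A$.
\item[(O2)] If a main edge of $P$ has an end outside $Y$, then the interiors of the $P$-paths between its ends avoid $K\cup Y\cup A$, and hence avoid $Z$.
\end{itemize}

\smallskip\noindent\textbf{Case 1: $Y$ contains a core vertex of $P$.}
Then $K$ is a pocket of $P$, so $Y$ is a clique of $P$ and $|Y|\le3$. Let
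\[
U=V(I)\setminus(K\cup Y\cup A).
\]
Note that $u,v\in Y\cup U$. We first show that $|U|\le1$.

Let $L$ be $I^-$ with the edges inside $F$ removed. By (O1), the vertices of $\widetilde L$ outside $V(I)$ avoid $A$. Apply Lemma~\ref{lem:lift}(i) to the separator $(Y\cup A)\cap V(\widetilde L)$ and the set $K\cap V(\widetilde L)$. It shows that at most $|Y\setminus V(I)|$ edges of $L$ join $U$ to $K$, and that none do if $|Y\setminus V(I)|\le1$.

Let $X$ consist of $Y\cap V(I)$, of $F\setminus U$, and of the ends in $K$ of these edges. Then $U$ is a union of components of $I^--X$. Also $|X|\le6$, with equality only if $F\subseteq X$. Since $U$ avoids the cell contained in $K_0$, Lemma~\ref{lem:conn} gives $|U|\le1$. If $U=\{w\}$, then $w$ is a core vertex of degree five.

Suppose that $U=\{w\}$ with $w\notin\{u,v\}$. Then $u,v\in Y\cap V(I)$, so no edge of $L$ joins $w$ to $K$. Hence the link of $w$ lies in $F\cup Y$. The triangle $F$ contains at most two vertices of this induced $5$-cycle, and two such vertices are consecutive. So $Y$ consists of the other three. Since $Y$ is a clique of $P$, two edges of the link are edges of $P$. The main edge $uv$ lies in the link, so the cell of $w$ is $Q$. Thus $Q$ and $P$ share two edges, a contradiction.

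Therefore $U\subseteq\{u,v\}$, and at least one of $u,v$ lies in $Y$. Obtain $L'$ from $P^-$ by deleting the vertices of $Y\setminus\{u,v\}$, and also the edge $uv$ if both its ends lie in $Y$. We have deleted at most two elements of a $5$-connected graph, so $L'$ has three internally disjoint paths from $u$ to $v$. By Lemma~\ref{lem:lift}(ii), so does $\widetilde{L'}$. Every edge of $L'$ has an end outside $Y$. By (O2), $\widetilde{L'}$ avoids $K\cup A\cup(Y\setminus\{u,v\})$. This set contains $Z$ and $V(I)\setminus\{u,v\}$, so the three paths are as required.

\smallskip\noindent\textbf{Case 2: $Y$ consists of rim vertices of $P$.}
Let $L=P^--Z$. Since $Z\cap V(P)\subseteq Y$, Lemma~\ref{lem:conn} shows that $L$ is $4$-connected. By (O2), $\widetilde L$ avoids $K\cup A\cup Z$. By Lemma~\ref{lem:lift}(ii), any two vertices of $L$ are joined by four internally disjoint paths in $\widetilde L\subseteq G-Z$.

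\smallskip\noindent\emph{Case 2a: some vertex of $P$ lies in a pocket $D$ of $I$.}
Let $F'$ be a triangle of $I$ containing the attachments of $D$. Three vertices cannot separate two vertices of $L$ in $G-Z$, so $V(L)\subseteq D\cup F'$. In particular, $u,v\in F'$. Moreover, if a main edge of $I$ lies inside neither $F$ nor $F'$, the interiors of the $I$-paths between its ends avoid $V(P)\cup A$.

Two triangles cannot cover an induced $5$-cycle, so $I^--(F\cup F')$ is connected by Lemma~\ref{lem:conn}. It meets $K_0$, and hence all its vertices lie in $K$. Now let $x\in F\setminus(A\cup F')$. It has at least five neighbors in $I^-$, and it is not adjacent to all of $F'$. So it has a neighbor in $I^-$ outside $F\cup F'$, and $x\in K$ as well. Thus $V(I)\subseteq K\cup A\cup F'$.

Take four internally disjoint paths from $u$ to $v$ in $\widetilde L$. At most one contains the third vertex of $F'$. The other three are $I$-paths in $G-Z$.

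\smallskip\noindent\emph{Case 2b: no vertex of $P$ lies in a pocket of $I$.}
We show that this case is impossible. Assume without loss of generality that $u$ is a core vertex of $Q$. Deleting its at most six neighbors in $I$ leaves $u$ in a component of $G-Z$ that consists of $u$ and some pockets of $I$. This component contains no other vertex of $P$.

Suppose that $u$ is a rim vertex of $P$, and let $S\subseteq L$ be the star formed by its eight main edges. Apply Lemma~\ref{lem:lift}(i) to $S$, with the neighbors just deleted as the separator. Every edge of $S$ either ends in the separator or is counted by the lemma, which gives $8\le6$. So $u$ is a core vertex of $P$, and in particular $u\notin Y$.

Choose a neighbor $w$ of $u$ in $I$ with $w\notin F\cup\{v\}$. By (O1) and the case assumption, there is an $I$-path from $u$ to $w$ whose interior avoids $V(P)\cup A$. If $w\in V(P)$, this is a $P$-path. Then $uw$ is an edge of $P$ by cleanness, and is a second common edge of $Q$ and $P$. So $w$ lies in a pocket $K'$ of $P$ attached to $u$. We have $K'\ne K$, and the attachments $Y'$ of $K'$ form a clique of $P$ of size at most three.

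Let $U=K'\cap V(I)$. By (O1) and the case assumption, every neighbor of $U$ in $I^-$ lies in $U\cup F\cup Y'$. Apply Lemma~\ref{lem:conn} with $X=((F\cup Y')\cap V(I))\setminus U$. Since $U$ avoids $K_0$, we find that $U=\{w\}$, where $w$ is a core vertex of degree five whose link lies in $F\cup Y'$. As in Case~1, two edges of this link are edges of $P$. Since $w$ is adjacent to the core vertex $u$, its cell is $Q$. This is again a contradiction.
\end{proof}

\subsection{The Target Graph}\label{sec:target}

We use walls and their terminology as in~\cite{KTW}. An $r$-wall is a subdivision of the \emph{elementary} $r$-wall, a piece of the hexagonal lattice with $r$ horizontal and $r$ vertical paths. The first and last path of each kind form the outer cycle, which contains the four corners. We call the other paths \emph{inner}. In a subwall, the horizontal and vertical paths are subpaths of horizontal and vertical paths of the wall, respectively.

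We need two known results. The first is the consequence of the flat wall theorem that forbids crossing paths.

\begin{theorem}[Robertson and Seymour~\cite{RS}; Kawarabayashi, Thomas, and Wollan~\cite{KTW}]\label{thm:flat}
Let $a=12288t^{24}$. For every $r$ there is $N$ with the following property. If a $K_t$-minor-free graph $G$ contains an $N$-wall $W$, then there are a set $A^*$ of at most $a$ vertices, an $r$-subwall $W'$ of $W$, and a set $B$ with $V(W')\subseteq B\subseteq V(G)\setminus A^*$, such that:
\begin{itemize}
\item every vertex of $B$ with a neighbor outside $B\cup A^*$ lies on the outer cycle of $W'$; and
\item if $c_1,\ldots,c_4$ are the corners of $W'$ in cyclic order, then $G[B]$ has no two disjoint paths joining $c_1$ to $c_3$ and $c_2$ to $c_4$.
\end{itemize}
\end{theorem}

\begin{theorem}[Jung~\cite{Jung}]\label{thm:jung}
In a $4$-connected nonplanar graph, for any four distinct vertices $x_1,\ldots,x_4$, there are disjoint paths joining $x_1$ to $x_3$ and $x_2$ to $x_4$.
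\end{theorem}

\noindent\textbf{Target Construction:}
Let $a=12288t^{24}$ and $b=2(357+a)+1$. A \emph{capped tube} is a tube of length $b^{a+1}+1$ together with one more vertex, adjacent to all of its last rim. Its first rim is its \emph{base}. A capped tube is planar, and it is $4$-connected by Lemma~\ref{lem:conn}. All its faces except the base are triangles. Let $h$ be its number of vertices, and set
\[
m=h+a+1,\qquad n=2^{a+1}m+1 .
\]
Choose $r$ with $(r-2)^2\ge n+a$, and take $N$ from Theorem~\ref{thm:flat}.

In the elementary $N$-wall, each inner horizontal path meets each inner vertical path in one edge. We call these edges \emph{junctions}; they are pairwise disjoint. For each junction $xy$, choose a face containing it, and subdivide the two edges next to $xy$ on that face by new vertices $x'$ and $y'$. Let $W$ be the resulting wall. Close each path $x'xyy'$ to a facial $7$-cycle by drawing a new path of length four alongside it. In this face, draw a capped tube with the $7$-cycle as its base. The result is $H_t$. It is planar, and its maximum degree is $18$.

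\medskip\noindent\textbf{Target Analysis:}
The next lemma is the only place where we use that the host excludes a minor.

\begin{lemma}\label{lem:tubes}
Let $G$ be a $K_t$-minor-free graph containing $H_t$. There are a set $A^*$ of at most $a$ vertices and capped tubes $T_1,\ldots,T_n$ of $H_t$, disjoint from $A^*$, with the following property. Let $M$ be a path in $G-A^*$ that starts at a vertex $y$ of $T_i$ outside its base and has no inner vertex in $T_i$. Then $M$ meets no $T_j$ with $j\ne i$, and if $M$ ends at another vertex $z$ of $T_i$, then $y$ and $z$ are adjacent in $T_i$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:flat} to $W$. The inner paths of $W'$ meet in $(r-2)^2$ junctions. At least $n$ of the capped tubes at these junctions avoid $A^*$; call them $T_1,\ldots,T_n$. Each of them meets $W'$ and avoids its outer cycle, so it lies in $B$.

Fix $i$. From the junction of $T_i$, follow the horizontal and the vertical path in both directions to the outer cycle, and then continue clockwise to the next corner. This gives four disjoint paths $M_1,\ldots,M_4$ in $W'$, where $M_k$ joins a base vertex $x_k$ to the corner $c_k$ and has no other vertex in $T_i$.

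We claim that $M$ avoids $W'-V(T_i)$. Otherwise, stop $M$ at its first vertex in this connected graph. Then extend it within $W'-V(T_i)$ until it first meets some $M_k$, say $M_1$. The resulting path lies in $B$. Join $c_1$ to $c_3$ by following $M_1$, then this path back to $y$, then a path to $x_3$ in $T_i$ that otherwise avoids the base, and finally $M_3$. Join $c_2$ to $c_4$ using $M_2$, an arc of the base avoiding $x_3$, and $M_4$. These two paths are disjoint, contradicting Theorem~\ref{thm:flat}.

The claim also shows that $M$ avoids every other $T_j$, since otherwise we could continue inside $T_j$ to reach $W'$.

Finally, suppose that $M$ ends at a vertex $z$ of $T_i$ not adjacent to $y$. By the claim, $M$ lies in $B$ and its interior avoids $W'$. The graph $T_i$ has a unique plane embedding, and $y$ and $z$ share no face. So $T_i+yz$ is nonplanar and $4$-connected. By Theorem~\ref{thm:jung}, $T_i\cup M$ contains disjoint paths from $x_1$ to $x_3$ and from $x_2$ to $x_4$. Extending them by $M_1,\ldots,M_4$ again contradicts Theorem~\ref{thm:flat}.
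\end{proof}

\subsection{Painter's Strategy}\label{sec:painter}

\noindent\textbf{Strategy Definition:}
A vertex set $A$ is \emph{heavy} in round $\tau$ if $|A|\le a$ and $G_\tau$ has $m$ pairwise disjoint connected vertex sets, each containing a neighbor of every vertex of $A$. The empty set is heavy. A copy $P$ of the cell, whose edges need not have been drawn, is \emph{active} in round $\tau$ if it is solid in $G_\tau-A$ for some heavy set $A$ disjoint from $V(P)$. Only finitely many cells are active in any round.

Painter keeps a \emph{tentative color} for every pair of vertices, initially red. A cell is monochromatic if all its edges, including its rim edges, have the same tentative color. After Builder draws $e_\tau$, Painter proceeds as follows.
\begin{enumerate}
\item While possible, he switches the tentative color of a pair such that:
\begin{itemize}
\item the pair is not one of $e_1,\ldots,e_{\tau-1}$;
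\item it is an edge of a monochromatic active cell; and
\item after the switch, no active cell having it as an edge is monochromatic.
\end{itemize}
\item He gives $e_\tau$ its tentative color.
\end{enumerate}
Each switch decreases the number of monochromatic active cells, so Step~1 terminates. Once an edge has been colored, its tentative color never changes.

\medskip\noindent\textbf{Strategy Analysis:}
Suppose for a contradiction that after some round $\tau^*$ the host is $K_t$-minor-free and contains a monochromatic copy of $H_t$. Apply Lemma~\ref{lem:tubes} to $G_{\tau^*}$ to obtain $A^*$ and $T_1,\ldots,T_n$. Its conclusion also holds for paths in $G_\tau$ for all $\tau\le\tau^*$, and from now on we consider only such rounds. Let $R_i$ be the tube of length $b^{a+1}$ formed by all cells of $T_i$ except the first.

Let $J$ be a subtube of $R_i$. All neighbors in $T_i$ of a core vertex of $J$ belong to $J$. So Lemma~\ref{lem:tubes} shows that $J$ is clean in $G_\tau-A^*$, and that its pockets there are components of $G_\tau-A^*-V(T_i)$. In particular, whether a main edge is strong in $G_\tau-A^*$ does not depend on the subtube in which it is considered. We define the following notation.
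\begin{itemize}
\item $\tau(J)$ is the first round in which $J$ is solid in $G_\tau-A^*$. It exists because all edges of $J$ are drawn by round $\tau^*$, and $J$ remains solid afterwards.
\item $Z_\tau(J)$ is the set of vertices of $A^*$ that have a neighbor, in $G_\tau$, in a core of $J$ or in a pocket of $J$. It can only grow when $\tau$ or $J$ grows.
\item For $\tau\ge\tau(J)$, the \emph{body} of $J$ is the union of $V(J)$ and its pockets in $G_\tau-A^*$. It is connected and contains a neighbor of every vertex of $Z_\tau(J)$.
\end{itemize}
Restoring the vertices of $A^*\setminus Z_\tau(J)$ creates no new $J$-path from a core vertex and changes no pocket. Hence, for $\tau\ge\tau(J)$, the tube $J$ and each of its cells are solid in $G_\tau-Z_\tau(J)$.

We first show that these apex sets are usually heavy.

\begin{lemma}\label{lem:heavy}
For each $i$ in some subset of $\{1,\ldots,n\}$, choose a subtube $J_i$ of $R_i$ and a round $\sigma_i\ge\tau(J_i)$. For all but at most $2^am$ of these indices, $Z_{\sigma_i}(J_i)$ is heavy in round $\sigma_i$.
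\end{lemma}

\begin{proof}
Bodies of subtubes of different $R_i$ are disjoint, even if taken in different rounds. Otherwise $G_{\tau^*}-A^*$ would contain a path from a core vertex of some $T_i$ to another $T_j$ with no inner vertex in $T_i$.

Group the indices according to the set $Z_{\sigma_i}(J_i)$, and order each of the at most $2^a$ groups by $\sigma_i$. For every index after the first $m$ in its group, the bodies belonging to those first $m$ indices show that the set is heavy.
\end{proof}

Next we find a subtube whose apices are attached along its whole length. A subtube of length $b^k$ with $k\ge1$ splits into $b$ consecutive \emph{parts} of length $b^{k-1}$. We call such a subtube $I$ \emph{uniform} if $Z_{\tau(J)}(J)=Z_{\tau(I)}(I)$ for each of its parts $J$.

\begin{lemma}\label{lem:uniform}
Every $R_i$ has a uniform subtube.
\end{lemma}

\begin{proof}
For a part $J$ of $I$ we have $\tau(J)\le\tau(I)$, and so $Z_{\tau(J)}(J)\subseteq Z_{\tau(I)}(I)$. Start with $I=R_i$. While $I$ is not uniform, replace it by a part for which the inclusion is strict. This can happen at most $a$ times, so the length never drops below $b$.
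\end{proof}

The next lemma shows that Painter succeeds on a uniform subtube in the round in which it becomes solid.

\begin{lemma}\label{lem:kill}
Let $I$ be a uniform subtube of $R_i$, let $\tau=\tau(I)$, and suppose that $Z=Z_\tau(I)$ is heavy in round $\tau$. Then some cell of $I$ is not monochromatic at the end of round $\tau$.
\end{lemma}

\begin{proof}
By the choice of $\tau$, some main edge $uv$ of $I$ is not strong in $G_{\tau-1}-A^*$. In particular, it is not one of $e_1,\ldots,e_{\tau-1}$. Let $Q$ be its cell. Since $Z$ is heavy, $Q$ is active in round $\tau$.

Suppose that $Q$ is monochromatic at the end of the round. Painter cannot switch $uv$, so some active cell $P$ with the edge $uv$ would be monochromatic after the switch. All other edges of $P$ have the color opposite to that of $Q$. Hence $uv$ is the only common edge of $P$ and $Q$. Let $A$ be a heavy set such that $P$ is solid in $G_\tau-A$. We check the hypotheses of Lemma~\ref{lem:key} with $G=G_\tau$.

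For (a), we may assume $A\neq\emptyset$. Since $m>h+a$, one of the connected sets that make $A$ heavy avoids $V(T_i)\cup A^*$. Let $D$ be the component of $G_\tau-A^*-V(T_i)$ containing it. Every vertex of $A\setminus A^*$ lies in $D$ or is a vertex of $T_i$ with a neighbor in $D$. By Lemma~\ref{lem:tubes}, the neighbors of $D$ in $V(I)$ form a clique of $I$, so they lie in a triangle $F$. No pocket of $I$ other than $D$ can meet $A$. This gives (a).

For (b), consider the bodies of the $b$ parts of $I$ in round $\tau$. By uniformity, each contains a neighbor of every vertex of $Z$. A vertex of $I$ lies in at most two parts. A pocket belongs to only one part, because core vertices of different cells are nonadjacent. So the at most $357+a$ vertices of $V(P)\cup A$ meet fewer than $b$ bodies. Any remaining body can serve as $K_0$.

By Lemma~\ref{lem:key}, there are three internally disjoint $I$-paths from $u$ to $v$ in $G_\tau-Z$. Since $uv$ is main, they lie in $G_\tau-A^*$. At most one of them contains $e_\tau$. The other two show that $uv$ is strong in $G_{\tau-1}-A^*$, a contradiction.
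\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a uniform subtube $I_i$ of each $R_i$. By Lemmas~\ref{lem:heavy} and~\ref{lem:kill}, for at least $n-2^am=2^am+1$ indices $i$, some cell $Q_i$ of $I_i$ is not monochromatic at the end of round $\tau(I_i)$.

Each $Q_i$ is monochromatic at the end of round $\tau^*$. So a switch makes it monochromatic in some round $\sigma_i>\tau(I_i)\ge\tau(Q_i)$. By the rule for switching, $Q_i$ is not active in that round. But $Q_i$ is solid in $G_{\sigma_i}-Z_{\sigma_i}(Q_i)$, so $Z_{\sigma_i}(Q_i)$ is not heavy. This holds for more than $2^am$ indices, contradicting Lemma~\ref{lem:heavy}.
\end{proof}

\section{Planar Hosts}

We now prove Theorem~\ref{thm:builder}. Fix $H$ and $\ell$, and let $\lambda=4|E(H)|$. We will often use the fact that gluing two planar graphs along a common vertex or a common edge gives a planar graph.

\subsection{Interleaving Two Trees}

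We first show that $H^{(\ell)}$ fits between two trees whose depth does not depend on $\ell$.

\begin{lemma}\label{lem:scaffold}
There is a planar graph that is the edge-disjoint union of $H^{(\ell)}$ and two vertex-disjoint rooted trees $S_1,S_2$, each of depth at most $\lambda/2$. Every edge of $H^{(\ell)}$ joins $S_1$ to $S_2$, and one of these edges joins the two roots.
\end{lemma}

\begin{proof}
Fix a plane drawing, an orientation, and a spanning tree of $H$. Let $z_0,\ldots,z_\ell$ be the path replacing an edge $e$. Place a new vertex just to the left of this path and join it to $z_0,z_2,\ldots,z_{\ell-2}$. If $e$ is in the spanning tree, also join it to $z_\ell$.

Next, place a new vertex in each face of $H$. Join it to $z_1,z_3,\ldots,z_{\ell-1}$ for every path that has this face on its right. Also join it to $z_{\ell-1}$ for every non-tree path that has this face on its left. All these edges can be drawn without crossings.

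The edges added in the first step form a connected graph containing all vertices with even index. Those added in the second step form a connected graph containing all vertices with odd index, because the non-tree edges form a spanning tree of the dual of $H$. Each of these two graphs is bipartite with a side of size at most $|E(H)|$, so each has diameter at most $\lambda/2$. Take breadth-first spanning trees rooted at the ends of any edge of $H^{(\ell)}$.
\end{proof}

\subsection{Builder's Strategy}

\noindent\textbf{Strategy Definition:}
A \emph{plan} is a planar graph $C$ with positive integer edge lengths. A \emph{$C$-position} is a union $G$ of components of the host with the following two properties.
\begin{itemize}
\item $G$ contains the vertices of $C$ and a red subdivision of $C$ in which each edge becomes a path of its length.
\item $G\cup C'$ is planar for every planar graph $C'\supseteq C$ with $V(C')\cap V(G)=V(C)$.
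\end{itemize}
A plan $C$ is \emph{winning} if, given sufficiently many disjoint $C$-positions, Builder can force a monochromatic $H^{(\ell)}$ while keeping the host planar. The plan $H$ with all lengths $\ell$ is winning. Builder starts with an unlimited supply of positions for the edgeless plan on $V(H)$, so it suffices to show that this plan is winning.

We say that $C$ \emph{leads to} a finite set $\mathcal C$ of plans if, from sufficiently many disjoint $C$-positions, Builder can force a blue $H^{(\ell)}$ or a position for some plan in $\mathcal C$, while keeping the host planar. By repeating such a step and using the pigeonhole principle, he either wins or obtains as many disjoint positions as he wishes for a single plan in $\mathcal C$. Hence these steps can be composed, and $C$ is winning if all plans in $\mathcal C$ are winning.

Builder uses two basic steps. Whenever an edge that he is told to draw is already present, he skips it.

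\begin{lemma}\label{lem:steps}
Let $C$ be a plan.
\begin{enumerate}
\item[(i)] For any vertex $x$, the plan $C$ leads to the plan obtained by adding a pendant edge of length one at $x$.
\item[(ii)] Let $x,y$ be distinct nonadjacent vertices such that $C+xy$ is planar, and let $\delta\ge1$ be an integer. Then $C$ leads to the set of plans $C+xy$ in which $xy$ has length $1+\delta k$ for some $0\le k\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Builder takes $|V(H^{(\ell)})|$ disjoint $C$-positions and draws $H^{(\ell)}$ on their copies of $x$. Unless this copy is blue, it has a red edge $x_1x_2$. He keeps the position containing $x_1$ and uses $x_1x_2$ as the pendant edge. The other positions and the copy of $H^{(\ell)}$ form a planar graph that is attached only along this edge. So the second property of a position is preserved.

For (ii), take the graph from Lemma~\ref{lem:scaffold} and replace every edge of $S_1$ and $S_2$ by a path of length $\delta$. Call the result $S$, and identify its roots with $x$ and $y$. Using (i), Builder grows the two subdivided trees in red. Let $G$ be the resulting position. He then draws the edges of $H^{(\ell)}$ in $S$. Unless they are all blue, one of them completes a red path from $x$ to $y$ of length $1+\delta k$ with $0\le k\le\lambda$.

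To check planarity, let $C'\supseteq C+xy$ be planar and meet $G$ only in $V(C)$. Then $C'\cup S$ is planar, since it is glued along $xy$. It contains the plan of $G$ and meets $G$ only in the vertices of that plan. Hence $G\cup C'\cup S$ is planar.
\end{proof}

\noindent\textbf{Strategy Analysis:}
It remains to remove Painter's choice of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:builder}]
Let $C$ be a spanning subgraph of $H$ with all lengths $\ell$, and let $uv$ be an edge of $H$ not in $C$. We show that $C$ leads to $C+uv$ with all lengths $\ell$. The theorem then follows by adding the edges of $H$ one at a time.

Starting at $u$, Builder constructs a chain of $s=\lambda(\lambda+1)$ cycles. If $x$ is the current end of the chain, he uses Lemma~\ref{lem:steps}(i) to add edges $xx'$, $xy$, and $x'y'$ with new vertices $x',y,y'$. He then applies Lemma~\ref{lem:steps}(ii) to $y$ and $y'$ with $\delta=1$, and makes $x'$ the new end. There are now two red paths from $x$ to $x'$. One has length one, and the other is longer by an amount in $\{2,\ldots,\lambda+2\}$.

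Some difference $\delta$ occurs in at least $\lambda$ of the $s$ cycles. So the chain contains a red path from $u$ to its end of length $s+\delta k$ for every $0\le k\le\lambda$. Builder extends the chain by a path of length
\[
\ell-1-s-\delta\lambda .
\]
This number is positive because $\ell\ge46|E(H)|^2\ge2\lambda^2+3\lambda+2$. He then applies Lemma~\ref{lem:steps}(ii), with this value of $\delta$, to the end of the new path and $v$. If the resulting connection has length $1+\delta k$, he combines it with the chain path of length $s+\delta(\lambda-k)$. This gives a red path from $u$ to $v$ of length exactly $\ell$.

The part added to the plan, together with the edge $uv$, is a planar graph that meets $C$ only in $u$ and $v$. It can therefore be glued to any planar supergraph of $C+uv$ along $uv$. This shows that each application of Lemma~\ref{lem:steps} above is valid, and that the final position is a $(C+uv)$-position.
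\end{proof}

\end{document}
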